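\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\name[1]{{\sc#1}}
\newcommand\scp[2]{#1\langle#2\rangle}
\newcommand\maxim{\mathfrak m}
\newcommand\loc{\mathcal O}
\newcommand\anlang{\mathcal L_{\mathrm{an}}}
\newcommand\anHlang{\mathcal L_{\mathrm{an}}^{\mathbf{DH}}}
\newcommand\DD{\mathbf D}
\newcommand\HH{\mathbf H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\step[1]{\par\smallskip\noindent\emph{Step #1}.\ }

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Finite Maps and Subanalytic Sets]{Finite Maps of Curves and Rigid Subanalytic Sets}
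\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the valuation ring of a complete, algebraically closed non-archimedean field $K$. \name{Gardener} and \name{Schoutens} asserted that every subanalytic subset of a reduced $K$-affinoid variety can be described without quantifiers by analytic functions and the truncated division $\DD$. This assertion is false, as \name{Cluckers} and \name{Lipshitz} showed in characteristic zero.

We give a short proof of a corrected statement, in which one also allows the roots of polynomials supplied by Hensel's Lemma. The theorem of the complement of \name{Lipshitz} and \name{Robinson} follows. The proof uses neither flattening nor separated power series. It rests on the fact that a plane curve over a valuation ring is locally finite over a line.

We also exhibit, for every $K$ and in any characteristic, an affinoid surface whose image in $R^3$ violates the original assertion.
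\end{abstract}

\maketitle

\section{Introduction}

A set defined by inequalities between norms of analytic functions is called \emph{semianalytic}, and a projection of such a set is called \emph{subanalytic}. Over the reals and the $p$-adics, \name{Denef} and \name{van den Dries} \cite{DvdD} showed that projections can be dispensed with, once a truncated division $\DD$ is admitted alongside the analytic functions. For an algebraically closed non-archimedean field $K$, \name{Lipshitz} \cite{Lip93} obtained such a theorem for a larger class of functions, the separated power series, and \name{Schoutens} \cite{Sch94} for a smaller one, the overconvergent series (see also \cite{Mar}). For the affinoid functions themselves, \name{Lipshitz} and \name{Robinson} \cite{LR00} used their theory of separated power series to eliminate quantifiers in a language with symbols for certain Weierstrass data. They deduced that subanalytic sets are stable under complement.

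The main theorem of \name{Gardener} and \name{Schoutens} \cite[Theorem 3.12]{GS} says that $\DD$ alone suffices: in a reduced affinoid variety, the subanalytic sets should be exactly the $\DD$-semianalytic sets. \emph{That statement is false, and so it has no proof at full strength.} \name{Lipshitz} and \name{Robinson} \cite{LR05} refuted the Flattening Theorem on which it was based. Later, \name{Cluckers} and \name{Lipshitz} \cite[Theorem 4.3]{CL17} refuted the statement itself in characteristic zero. They also showed that elimination is restored by adjoining the solutions of henselian systems of analytic equations. To do so, they build a separated Weierstrass system out of these solutions, by an argument akin to Artin Approximation, and then apply the theory of \cite{CL11}. On the geometric side, \name{Ducros} \cite{Du19,Du23} proved a flattening theorem which uses quasi-\'etale maps as well as blowing ups, and derived from it a description of the images of analytic maps. A local version without boundary, using only blowing ups, is given in \cite{FF}.

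The present paper gives short proofs of both the corrected statement and the failure of the original one. Let $\HH_n$ be the function that sends a polynomial of degree at most $n$, satisfying the hypothesis of Hensel's Lemma at the origin, to its root of norm less than one. Our main result, Theorem~\ref{QE}, is the statement of \cite{GS} with the algebraic functions $\HH_n$ added to $\DD$. It holds for every $K$ and every reduced affinoid variety. The theorem of the complement, which is an input in \cite{GS}, comes out as a corollary. Theorem~\ref{cex} shows that there is no field $K$ for which the $\HH_n$ can be left out.

Here is the idea. Fix $\pi\in K$ with $0<|\pi|<1$. After division by its largest coefficient, a power series depending on parameters takes the form $P+\pi g$, where $P$ is a polynomial with a unit coefficient. The higher coefficients of $P$ may have norm arbitrarily close to one, so Weierstrass Preparation cannot be carried out analytically in the parameters. The proofs in \cite{LR00,CL17} enlarge the rings of power series until it can. We keep the rings and change the projection. In two variables, the curve $P=0$ is locally finite over a line, provided the coordinate on that line is allowed to be a rational function. Finiteness only has to be checked modulo $\pi$, so it passes to the curve $P+\pi g=0$. Two variables are enough, because the usual test for Quantifier Elimination lets us adjoin one element at a time.

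This normalization procedure occupies Section~\ref{s:norm}, and Section~\ref{s:sub} derives the main theorem from it. Section~\ref{s:cex} contains the counterexample and uses only the definitions that precede it. The algebraic fact about plane curves is proved in Section~\ref{s:curves}.

\begin{remark}
Throughout, $K$ is algebraically closed and complete for a non-trivial non-archimedean norm. We write $R$ for its valuation ring, $\wp$ for the maximal ideal and $\bar K$ for the residue field, and we keep $\pi$ fixed. Nothing is assumed about the characteristic of $K$ or of $\bar K$.
\end{remark}

\begin{remark}\label{r:tools}
Besides elementary algebra and model theory, the proof of the main theorem uses the following classical results.
\begin{enumerate}
\item Tate algebras are Noetherian and their ideals are closed. A series in one variable in $\scp RV$ with non-constant reduction has a zero in $R$ \cite[\S5.2]{BGR}. We also use Banach's Open Mapping Theorem.
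\item \name{A.~Robinson}'s Theorem: algebraically closed non-trivially valued fields eliminate quantifiers in the language of rings with the relation $|x|\le|y|$. In particular, every extension of such fields is elementary (see \cite{vdD}).
\item Coherent sheaves on a projective scheme over a Noetherian ring have finitely generated cohomology \cite[III.5.2]{Ha}, and a proper map between affine Noetherian schemes is finite.
\end{enumerate}
\end{remark}

\begin{remark}
That henselian functions repair the theorem is the discovery of \cite{CL17}, following \cite{LR00}. Our contribution to Theorem~\ref{QE} is the proof. Within it, Lemma~\ref{content} comes from \cite{DvdD}, and adjoining one element at a time to an analytic substructure follows the real case in \cite{DMM}. The cohomological argument of Section~\ref{s:curves} is the one used to contract components of a relative curve in \cite[\S6.7]{BLR}; related results on valued function fields are in \cite{GMP}. The sources of the counterexample are given in Section~\ref{s:cex}.
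\end{remark}

\section{Analytic Normalization}\label{s:norm}

\begin{definition}
The language $\anlang$ has a binary relation $|x|\le|y|$ and a function symbol for each strictly convergent series in $\scp R{Y_1,\dots,Y_n}$, for all $n\geq0$. Let $M$ be an elementary extension of the $\anlang$-structure $R$. Then $M$ is the valuation ring of an algebraically closed field, and $|x|\le |y|$ means that $y$ divides $x$. Any identity between strictly convergent series over $R$ holds for the corresponding functions on $M$.

Let $A\subset M$ be a substructure. A function on $M^n$ is \emph{$A$-analytic} if it has the form $y\mapsto f(c,y)$, where $f\in\scp R{S,Y}$ and $c$ is a tuple in $A$. For $b\in M^n$, the values at $b$ of these functions form the substructure $\scp Ab$ generated by $A$ and $b$. A strictly convergent series is a polynomial modulo $\pi$, so that
\begin{equation}\label{onto}
A[b]\longrightarrow \scp Ab/\pi\scp Ab\quad\text{is surjective.}
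\end{equation}

A substructure $O$ is \emph{full} if it contains each element of $M$ that is algebraic over it, that is, a root of a non-zero polynomial over $O$. Its fraction field $F$ is then algebraically closed, and $O=F\cap M$ is a valuation ring with maximal ideal $\maxim=\{x\in O: |x|<1\}$. A polynomial over a valuation ring is \emph{primitive} if one of its coefficients is a unit.
\end{definition}

\begin{lemma}[Division]\label{division}
For $i=1,\dots,k$, let $G_i=Q_i-\pi g_i$, where $Q_i\in\scp RS[Y_i]$ is monic of degree $d_i$ and $g_i\in\scp R{S,Y_1,\dots,Y_k}$. Every $f\in\scp R{S,Y}$ is congruent modulo $(G_1,\dots,G_k)$ to a polynomial $r\in\scp RS[Y]$ of degree less than $d_i$ in each $Y_i$.
\end{lemma}
\begin{proof}
Euclidean division modulo $\pi$ gives $f=r_0+\sum_i q_{i}G_i+\pi f_1$, with $r_0$ of the required shape. Do the same with $f_1$, and so on. The resulting sums converge, since $\scp R{S,Y}$ is $\pi$-adically complete.
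\end{proof}

\begin{corollary}\label{finite}
Let $A\subset M$ be a substructure, let $b\in M^k$ and put $B=\scp Ab$. If $B/\pi B$ is integral over $A$, then $B$ is a finite $A$-module. This applies in particular when all $b_i$ are integral over $A$.
\end{corollary}
\begin{proof}
The hypothesis gives equations $Q_i(c,b_i)=\pi g_i(c,b)$, with $Q_i$ and $g_i$ as in the lemma and $c$ a tuple in $A$. After enlarging $c$, any given element of $B$ can be written as $f(c,b)$, and it then equals $r(c,b)$. Hence the monomials $b^\nu$ with all $\nu_i<d_i$ generate $B$. The last assertion follows from \eqref{onto}.
\end{proof}

\begin{lemma}[Denef--van den Dries]\label{content}
Let $O$ be full. An $O$-analytic function on $M^n$ that is not identically zero can be written as $\lambda(P+\pi g)$, where $0\neq\lambda\in O$, the polynomial $P\in O[Y]$ is primitive, and $g$ is $O$-analytic.
\end{lemma}
\begin{proof}
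Let the function be $f(c,y)$, with $f=\sum_\nu f_\nu(S)Y^\nu$. The ideal of $\scp KS$ generated by the $f_\nu$ is closed, and it is generated by those with index in some finite set $J_0$. Since $f_\nu\to0$, the Open Mapping Theorem lets us write $f_\nu=\sum_{\mu\in J_0}h_{\nu\mu}f_\mu$ with $h_{\nu\mu}\to0$. Choose a finite set $J\supset J_0$ such that $h_{\nu\mu}\in\pi\scp RS$ for $\nu\notin J$. Collecting terms, we get
\[
f=\sum_{\mu\in J}f_\mu(S)\,\bigl(Y^\mu+\pi g_\mu(S,Y)\bigr),\qquad g_\mu\in\scp R{S,Y}.
\]
Take for $\lambda$ an element of largest norm among the $f_\mu(c)$ with $\mu\in J$. It is non-zero, and all quotients $f_\mu(c)/\lambda$ lie in $O$.
\end{proof}

The next statement is purely algebraic. It will take the place of Weierstrass Preparation with parameters.

\begin{proposition}\label{curves}
Let $O$ be a valuation ring of an algebraically closed field, with maximal ideal $\maxim$.
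\begin{enumerate}
\item\label{c0} If $P\in O[V]$ is primitive, then $O[V,1/e]/(P)$ is finite over $O$ for some $e\in1+\maxim O[V]$.
\item\label{c1} Let $P\in O[U,V]$ be primitive and let $\mathfrak p$ be a prime ideal of $O[U,V]$ containing $\maxim$. Then there is a polynomial $q\notin\mathfrak p$ such that $O[U,V,1/q]/(P)$ is finite over the $O$-subalgebra generated by a single element $\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
This is proved in Section~\ref{s:curves}.
\end{proof}

\begin{proposition}\label{onevar}
Let $O$ be full and let $f$ be an $O$-analytic function of one variable. There is a polynomial $p\in O[V]$ such that $|f(y)|=|p(y)|$ for all $y\in M$.
\end{proposition}
\begin{proof}
By Lemma~\ref{content}, we may assume that $f=P+\pi g$ with $P$ primitive. We use induction on the degree $d$ of $P$ modulo $\maxim$. If $d=0$, then $|f|=1$ everywhere.

Suppose that $d>0$. Over $R$, a series with non-constant reduction has a zero. Once we fix the degree of $P$ and the series defining $g$, this is a first order statement about the coefficients of $P$ and the parameters of $g$. Hence $f$ has a zero $a\in M$.

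Take $e$ as in Proposition~\ref{curves}\eqref{c0}. Then $e(a)$ is a unit of $M$, and we put $B=\scp O{a,1/e(a)}$. We have $P(a)=-\pi g(a)\in\pi B$, so by \eqref{onto} the ring $B/\pi B$ is a quotient of $O[V,1/e]/(P)$. By Corollary~\ref{finite}, $a$ is integral over $O$, and therefore $a\in O$.

The difference quotient of a strictly convergent series over $R$ is again such a series. Thus
\[
f(y)=f(y)-f(a)=(y-a)\bigl(P_1(y)+\pi g_1(y)\bigr),
\]
where $g_1$ is $O$-analytic and $P_1=(P-P(a))/(V-a)$ has degree $d-1$ modulo $\maxim$. The induction hypothesis applies to the second factor.
\end{proof}

\begin{theorem}[Normalization]\label{normal}
Let $O$ be full, let $a\in M$, and let $O_1$ be the smallest full substructure containing $O$ and $a$. For each finite subset of $O_1$ there is some $t\in M$ such that all elements of this subset are integral over $\scp Ot$.
\end{theorem}
\begin{proof}
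\step1 Suppose that $u,v\in M$ satisfy $f(u,v)=0$, where $f$ is $O$-analytic and not identically zero. We show that $\scp O{u,v}$ is contained in a ring which is finite over $\scp Ot$, for some $t\in M$.

Lemma~\ref{content} gives an equation $P(u,v)+\pi g(u,v)=0$ with $P$ primitive. Apply Proposition~\ref{curves}\eqref{c1} to $P$ and the prime ideal
\[
\mathfrak p=\{h\in O[U,V]: |h(u,v)|<1\}.
\]
Then $w=1/q(u,v)$ lies in $M$. Lift $\tau$ to $O[U,V,1/q]$, let $t$ be its value at $(u,v)$, and put $B=\scp O{u,v,w}$. Note that $t\in B$. By \eqref{onto}, the ring $B/\pi B$ is a quotient of $O[U,V,1/q]/(P)$, so it is integral over $O[t]$. Corollary~\ref{finite}, applied with $A=\scp Ot$ and $b=(u,v,w)$, shows that $B$ is finite over $\scp Ot$.

\step2 Call a sequence $b_1,\dots,b_k$ in $M$ a \emph{chain} if $b_1=a$ and each later $b_j$ is algebraic over $\scp O{b_1,\dots,b_{j-1}}$. A concatenation of chains is a chain. It follows that the members of all chains form a full substructure containing $O$ and $a$, and that each finite subset of $O_1$ lies in one chain. So it suffices to find $t$ for a chain, which we do by induction on its length $k$.

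For $k=1$, take $t=a$. Suppose that $b_1,\dots,b_{k-1}$ are integral over $\scp Ou$. By Corollary~\ref{finite}, so is the whole ring $\scp O{u,b_1,\dots,b_{k-1}}$, and hence $b_k$ is algebraic over $\scp Ou$. This gives a polynomial relation $\sum_i f_i(u)b_k^i=0$, where the $f_i$ are $O$-analytic and not all $f_i(u)$ vanish. As $M$ is an infinite domain, the function $\sum_if_i(U)V^i$ is not identically zero. By Step~1, all elements of $\scp O{u,b_k}$ are integral over some $\scp Ot$. By transitivity, so are $b_1,\dots,b_{k-1}$.
\end{proof}

\section{Subanalytic Sets}\label{s:sub}

\subsection{The Geometric Formulation}\label{geom}
Let $X$ be a reduced affinoid variety with affinoid algebra $\loc(X)$. A subset of $X$ is \emph{semianalytic} if it is a finite Boolean combination of sets $\{|p|\le|q|\}$ with $p,q\in\loc(X)$. It is \emph{subanalytic} if it is the projection of a semianalytic subset of some $X\times R^N$.

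Put $\DD(a,b)=a/b$ if $|a|\le|b|\neq0$, and $\DD(a,b)=0$ otherwise. The \emph{$\DD$-functions} on $X$ form the smallest $K$-algebra of functions that contains $\loc(X)$ and is stable under two operations: applying $\DD$, and substituting functions of supremum norm at most one into a series in $\scp{\loc(X)}{Y_1,\dots,Y_N}$. Allowing $p$ and $q$ above to be $\DD$-functions gives the \emph{$\DD$-semianalytic} sets. These notions agree with those of \cite{GS}.

For $n\ge1$, define $\HH_n\colon R^{n+1}\to R$ by
\[
\HH_n(c_0,\dots,c_n)=
\begin{cases}
\text{the unique root in $\wp$ of $\sum_i c_iV^i$}&\text{if $|c_0|<1=|c_1|$,}\\
0&\text{otherwise.}
\end{cases}
\]
If we add a third operation, that of applying the $\HH_n$ to functions of supremum norm at most one, we obtain the \emph{$\DD\HH$-functions} and the \emph{$\DD\HH$-semianalytic} sets.

\subsection{The Model-Theoretic Formulation}\label{model}
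Let $\anHlang$ be $\anlang$ with symbols for $\DD$ and the $\HH_n$. The graphs of these functions have quantifier-free definitions in $\anlang$. By naming the values of subterms with new variables, we can therefore rewrite any existential $\anHlang$-formula as an existential $\anlang$-formula.

Embed $X$ as a closed subvariety of some $R^n$. An analytic function on $X\times R^N$ is a constant multiple of the restriction of a strictly convergent series over $R$. Hence the subanalytic subsets of $X$ are the existentially definable ones. Next, every $\anHlang$-term restricts to a $\DD\HH$-function on $X$. Conversely, every $\DD\HH$-function has the form $\lambda s$, with $\lambda\in K^\times$ and $s$ a term. This follows by induction, because $\DD$ is unchanged when both arguments are multiplied by $\lambda$, and because $\lambda s=\DD(s,1/\lambda)$ when $|\lambda|>1$ and $|\lambda s|\le1$. So the $\DD\HH$-semianalytic subsets of $X$ are those with a quantifier-free definition in $\anHlang$.

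\begin{proposition}\label{points}
Let $O$ be a full substructure of an elementary extension $M$ of $R$. A quantifier-free $\anlang$-formula $\varphi(y_1,\dots,y_k)$ with parameters in $O$ that has a solution in $M$ has a solution in $O$.
\end{proposition}
\begin{proof}
\step1 Let $(a_1,\dots,a_k)$ be a solution. Put $O_0=O$, and let $O_i$ be the smallest full substructure containing $O_{i-1}$ and $a_i$. There is a solution in $O_k$, and it is enough to show that a solution in $O_i$ yields one in $O_{i-1}$. We may therefore assume that $\varphi$ has a solution $b$ in the ring $O_1$ of Theorem~\ref{normal}.

\step2 That theorem provides an element $t\in M$, a tuple $c$ in $O$ and monic polynomials $Q_i\in\scp R{S,T}[Y_i]$ with $Q_i(c,t,b_i)=0$. After enlarging $c$, we may write $\varphi$ as a Boolean combination of inequalities $|f(c,y)|\le|g(c,y)|$. Replace each of these series $f,g$ by its remainder modulo $(Q_1,\dots,Q_k)$, as in Lemma~\ref{division}. We obtain a formula $\varphi'(s,y)$ which is polynomial in $y$, with coefficients that are $O$-analytic in the single variable $s$. It is equivalent to $\varphi(y)$ whenever all $Q_i(c,s,y_i)$ vanish. Hence $t$ satisfies the formula
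\[
\psi(s):\qquad \exists y\ \Bigl(\varphi'(s,y)\wedge\bigwedge_{i=1}^k Q_i(c,s,y_i)=0\Bigr).
\]

\step3 Apply \name{Robinson}'s Theorem to $\psi$, treating the coefficients of the polynomials in $y$ as free variables. It shows that $\psi(s)$ is equivalent in $M$ to a Boolean combination of norm inequalities between $O$-analytic functions of $s$. By Proposition~\ref{onevar}, we may replace these functions by polynomials over $O$. The fraction field of $O$ is an elementary valued subfield of that of $M$, so $\psi(s)$ holds in $M$ for some $s\in O$. A witness $y$ for $\psi(s)$ satisfies $\varphi$. Its coordinates are roots of monic polynomials over $O$, and therefore lie in $O$.
\end{proof}

\begin{theorem}[Quantifier Elimination]\label{QE}
The structure $R$ eliminates quantifiers in $\anHlang$. Consequently, a subset of a reduced affinoid variety is subanalytic if, and only if, it is $\DD\HH$-semianalytic.
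\end{theorem}
\begin{proof}
The second assertion follows from the first by \ref{model}. Let $M$ and $M'$ be models of the $\anHlang$-theory of $R$ with a common substructure $A$. Both are elementary extensions of $R$, since each element of $R$ has a name. By the standard test \cite[Corollary 3.1.6]{Mk}, we need only show that an existential formula with parameters in $A$ which holds in $M$ also holds in $M'$. By \ref{model}, we may assume that it is an $\anlang$-formula.

\step1 Let $F$ be the fraction field of $A$. Since $A$ is stable under $\DD$, we have $A=F\cap M=F\cap M'$, and this is a valuation ring. Since $A$ is stable under the $\HH_n$, simple roots lift from its residue field, so it is henselian. An algebraic closure of $F$ thus has only one valuation ring lying over $A$, namely the integral closure of $A$ \cite[\S3.1 and \S4.1]{EP}.

Let $O\subset M$ and $O'\subset M'$ be the rings of elements algebraic over $A$. By what was just said, each is the integral closure of $A$ in an algebraic closure of $F$. In particular, there is an $A$-algebra isomorphism $\iota\colon O\to O'$. By Corollary~\ref{finite}, $O$ and $O'$ are $\anlang$-substructures, and they are clearly full.

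\step2 We claim that $\iota$ is an $\anlang$-isomorphism. It preserves the relation $|x|\le|y|$, which is divisibility. Let $f\in\scp RY$ and let $b$ be a tuple in $O$. Choose monic equations $Q_i(c,b_i)=0$, where $c$ is the tuple of their coefficients in $A$, and let $r$ be the remainder of $f$ given by Lemma~\ref{division}. The polynomial $r(c,Y)\in A[Y]$ is the same in $M$ and in $M'$. Since also $Q_i(c,\iota b_i)=0$, we get
\[
\iota(f(b))=\iota(r(c,b))=r(c,\iota b)=f(\iota b),
\]
which proves the claim. By Proposition~\ref{points}, our formula has a witness in $O$. Its image under $\iota$ is a witness in $M'$.
\end{proof}

\begin{corollary}[Lipshitz--Robinson]
In a reduced affinoid variety, the complement of a subanalytic set is subanalytic, and so is its closure in the norm topology.
\end{corollary}
\begin{proof}
Both sets are definable, so by Theorem~\ref{QE} they are $\DD\HH$-semianalytic and hence subanalytic.
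\end{proof}

\begin{remark}
The functions $\HH_n$ add something only as $|c_0|$ tends to one. Indeed, suppose that $c_0=\pi z$ with $z\in R$, and that $|c_1|=1$. Put $w=1/c_1$. The root is then $\pi y$, where $y\in R$ satisfies
\[
y+wz+\pi w(c_2y^2+\pi c_3y^3+\cdots)=0.
\]
By Lemma~\ref{division}, $y$ is a strictly convergent series in $z,w,c_2,\dots,c_n$. So $\HH_n$ agrees with a $\DD$-function on $\{|c_0|\le|\pi|\}$, however close to one we choose $|\pi|$.
\end{remark}

\section{A Counterexample}\label{s:cex}

We now show that Theorem~\ref{QE} fails without the $\HH_n$. In characteristic zero this is due to \name{Cluckers} and \name{Lipshitz} \cite[Theorem 4.3]{CL17}, whom we follow in combining a henselian root with a series that cannot be continued. Curves without analytic continuation come from \cite{LR05}; compare also \name{Temkin}'s example in \cite[\S4.4]{Du18}. Our verification uses a growth estimate and a symmetry, neither of which depends on the characteristic.

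Put $N_m=(m!)^2$ and
\[
\theta(T)=\sum_{m\ge1}\pi^mT^{-N_m}.
\]
This series converges for $|T|=1$. Let $\theta_n$ be the sum of its first $n$ terms.

\begin{theorem}\label{cex}
The image $\Sigma$ of the map of affinoid varieties
\[
\{|s|=1\}\times R\longrightarrow R^3,\qquad (s,b)\longmapsto\bigl(s(1-s),\ \theta(s)-bs,\ b\bigr)
\]
is subanalytic but not $\DD$-semianalytic.
\end{theorem}

Thus $(x,a,b)\in\Sigma$ when some root $s$ of $s(1-s)=x$ has norm one and satisfies $a+bs=\theta(s)$. We shall use as coordinates one root $t$, together with $u=a+bt$ and $v=a+b(1-t)$. A $\DD$-function of $(x,a,b)$ treats the two roots alike, and we will see that this keeps it from detecting the equation $v=\theta(1-t)$.

\begin{definition}[Tubes]
Put $r_n=|\pi|^{1/N_n}$, so that $r_n$ increases to $1$. Let $E$ be a finite subset of $\bar K^\times$ containing $1$, and also $1/2$ if $\bar K$ does not have characteristic two. For $n\ge 1$, set
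\begin{align*}
W_{n,E}&=\{t\in R: |t|\ge r_n,\ \bar t\notin E\},\\
\Omega_{n,E}&=\{(t,u,v): t\in W_{n,E},\ |u-\theta_n(t)|\le|\pi|^n,\ |v-\theta(1-t)|\le|\pi|^n\}.
\end{align*}
We call $\Omega_{n,E}$ a \emph{tube}. On $W_{n,E}$ we have $|1-t|=|2t-1|=1$, and $|\pi^mt^{-N_m}|\le|\pi|^{m-1}$ for $m\le n$. It follows that tubes lie in $R^3$ and shrink as $n$ and $E$ grow. A tube is an affinoid variety isomorphic to $W_{n,E}\times R^2$, with
\begin{equation}\label{tubealg}
\loc(\Omega_{n,E})=\loc(W_{n,E})\Bigl\langle \frac{u-\theta_n(t)}{\pi^n},\ \frac{v-\theta(1-t)}{\pi^n}\Bigr\rangle .
\end{equation}
\end{definition}

Let $L$ be the completion of $K(T)$ for the Gauss norm $\|\cdot\|$. Its residue field is $\bar K(T)$. For $g\in L^\times$, choose $c\in K$ with $|c|=\|g\|$, and let $\ord g$ be the order at $T=0$ of the reduction of $g/c$. The function $\ord$ is additive on products, and it is unchanged when an element of smaller norm is added to $g$.

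The ring $\loc(W_{n,E})$ is the completion, for the supremum norm, of the ring of rational functions without poles in $W_{n,E}$. This norm dominates the Gauss norm, so there is a natural contractive map $\loc(W_{n,E})\to L$.

\begin{lemma}\label{line}
A non-zero $g\in\loc(W_{n,E})$ has non-zero image in $L$. Moreover,
\begin{enumerate}
\item\label{l1} $|g(t)|=\|g\|\,|t|^{\ord g}$ on $W_{n',E'}$, for $n'$ and $E'$ large enough;
\item\label{l2} $\sup_{W_{n,E}}|g|\ge\|g\|\,r_n^{\ord g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a closed disc with finitely many open discs removed, a non-zero analytic function is a polynomial times a unit \cite[\S2.2]{FvdP}. Approximating the unit by a rational function, we get $g=\rho(1+h)$, where $\rho$ is rational without poles in $W_{n,E}$ and $\sup|h|<1$. So we may assume that $g$ is a product of factors $(T-\alpha)^{\pm1}$, with no pole in $W_{n,E}$.

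If $|\alpha|<1$, then $T-\alpha$ has norm $1$ and order $1$. Otherwise it has norm $|\alpha|$ and order $0$. Assertion \eqref{l1} is clear for each factor. For \eqref{l2}, evaluate $g$ at a point $t$ with $|t|=r_n$ and $|t-\alpha|=\max(r_n,|\alpha|)$ for all $\alpha$ that occur, and note that a pole with $|\alpha|<1$ must have $|\alpha|<r_n$.
\end{proof}

\begin{definition}[Symmetric Functions]
The \emph{expansion} of $G\in\loc(\Omega_{n,E})$ is the series
\[
\hat G(\xi,\zeta)=G\bigl(T,\ \theta(T)+\xi,\ \theta(1-T)+\zeta\bigr)\in\scp L{\xi/\pi^n,\zeta/\pi^n}.
\]
It is obtained from \eqref{tubealg} by embedding the coefficients in $L$ and translating the first variable by $(\theta-\theta_n)/\pi^n$, which has norm less than one. So $G\mapsto\hat G$ is a continuous injective $K$-algebra homomorphism. It is determined by the images of $t,u,v$, and hence $\hat G$ does not change when $G$ is restricted to a smaller tube.

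We call $G$ \emph{symmetric} if $\hat G$ is fixed by the isometric involution that sends $T$ to $1-T$ and exchanges $\xi$ and $\zeta$. The symmetric functions on a tube form a closed $K$-subalgebra, and the inverse of a symmetric function without zeros is symmetric.

For $m\ge n$, we also attach to $G$ the function
\begin{equation}\label{gm}
g_m(t)=G\bigl(t,\theta_m(t),\theta(1-t)\bigr)\in\loc(W_{m,E}).
\end{equation}
It is bounded by $\sup|G|$, and its image in $L$ is $\hat G(\theta_m-\theta,0)$.
\end{definition}

\begin{lemma}\label{lacunary}
If $G\in\loc(\Omega_{n,E})$ is non-zero and does not depend on $v$, then $\hat G(0,0)\ne0$.
\end{lemma}
\begin{proof}
Write $\hat G=\sum_{i\ge d}h_i\xi^i$ with $h_d\neq0$. The element $\theta_m-\theta$ of $L$ has norm $|\pi|^{m+1}$ and order $-N_{m+1}$. For large $m$, the term $h_d(\theta_m-\theta)^d$ strictly dominates the others in $\hat G(\theta_m-\theta,0)$, so that
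\[
\|g_m\|=\|h_d\|\,|\pi|^{d(m+1)},\qquad \ord g_m=\ord h_d-dN_{m+1}.
\]
Apply Lemma~\ref{line}\eqref{l2} on $W_{m,E}$. Since $N_{m+1}/N_m=(m+1)^2$, it gives
\[
\sup|G|\ \ge\ \|h_d\|\;r_m^{\ord h_d}\;|\pi|^{-dm(m+1)}.
\]
The right hand side is unbounded in $m$ unless $d=0$.
\end{proof}

\begin{proposition}\label{monomial}
Let $G$ be a non-zero symmetric function on a tube. There are $\gamma>0$ and $k\in\mathbb Z$ such that $|G|=\gamma|t|^k$ on some smaller tube.
\end{proposition}
\begin{proof}
Let the tube be $\Omega_{n,E}$. Write $G=\sum_jG_j\cdot(v-\theta(1-t))^j$ with $G_j$ independent of $v$, so that $\hat G=\sum_j\hat G_j\zeta^j$. By Lemma~\ref{lacunary}, whenever $\xi^i\zeta^j$ occurs in $\hat G$, so does $\zeta^j$. Hence some $\zeta^j$ occurs. By symmetry $\xi^j$ occurs, and by the same rule so does $1$. In other words, $g=\hat G(0,0)$ is non-zero. Put $\gamma=\|g\|$ and $k=\ord g$.

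Choose $m\ge n$ such that $\delta=|\pi|^{m-n}\sup|G|$ is less than $\gamma$. As a series in \eqref{tubealg}, $G$ has coefficients bounded by $\sup|G|$. Therefore $|G-g_m|\le\delta$ on $\Omega_{m,E}$, and likewise $\|g-g_m\|\le\delta$. The second inequality shows that $g_m$ has norm $\gamma$ and order $k$. By Lemma~\ref{line}\eqref{l1}, on a small enough tube we have $|g_m(t)|=\gamma|t|^k>\delta$. There, the first inequality gives $|G|=\gamma|t|^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cex}]
The set $\Sigma$ is a projection of the graph of the given map, so it is subanalytic.

\step1 For a tube $\Omega$, let $\Omega^-$ be its part where $|t|<1$, which is not empty. Let $G$ and $G'$ be symmetric. We claim that on a small enough tube one of the following holds.
\begin{enumerate}
\item[(a)] $G=G'=0$.
\item[(b)] $G'$ has no zeros and $|G|\le|G'|$ on all of $\Omega$.
\item[(c)] $|G|>|G'|$ on $\Omega^-$.
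\end{enumerate}
If $G$ or $G'$ is zero, this is immediate from Proposition~\ref{monomial}. Otherwise, that proposition gives $|G/G'|=\gamma|t|^k$ on a small tube. Since $r_n\to1$, further shrinking leads to (b) if $\gamma<1$ and to (c) if $\gamma>1$. If $\gamma=1$, we have (b) for $k\ge0$ and (c) for $k<0$.

\step2 On any tube, define a map $\Phi=(x,a,b)$ to $R^3$ by
\[
x=t(1-t),\qquad b=\frac{u-v}{2t-1},\qquad a=u-bt .
\]
These expressions are unchanged under $(t,u,v)\mapsto(1-t,v,u)$, so they are symmetric functions. Call a function $p$ on $R^3$ \emph{represented} if there are a tube $\Omega$ and a symmetric $G\in\loc(\Omega)$ such that $p\circ\Phi=G$ on $\Omega^-$. We show that all $\DD$-functions are represented.

The represented functions form a $K$-algebra containing the three coordinates. Suppose that $G$ represents $p$ and that $|p|\le1$. Then (c) is impossible for the pair $(G,1)$, so $|G|\le1$ on the whole of a small tube. As the symmetric functions form a closed subalgebra, any strictly convergent series over $K$ in such functions $p$, the coordinates among them, is represented. Finally, let $G$ and $G'$ represent $p$ and $q$. Then $\DD(p,q)$ is represented by $G/G'$ in case (b), and by $0$ in cases (a) and (c).

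\step3 By the first two steps, an inequality $|p|\le|q|$ between $\DD$-functions has constant truth value on $\Phi(\Omega^-)$, once $\Omega$ is small. If $\Sigma$ were $\DD$-semianalytic, some $\Phi(\Omega^-)$ would therefore be contained in $\Sigma$ or disjoint from it.

Let $(t,u,v)\in\Omega^-$. The roots of $s(1-s)=x$ are $t$ and $1-t$, and only the second has norm one. Moreover, $a+b(1-t)=v$. Hence
\[
\Phi(t,u,v)\in\Sigma\quad\Longleftrightarrow\quad v=\theta(1-t).
\]
For every tube, this holds at some points of $\Omega^-$ and fails at others. So $\Sigma$ is not $\DD$-semianalytic.
\end{proof}

\begin{remark}
With $\HH_2$ available, the obstruction disappears. For $|x|<1$, the root of norm one is $s=1-\HH_2(x,-1,1)$, and this part of $\Sigma$ is given by the single equation $a+bs=\theta(s)$. Since $\Sigma$ lies in $R^3$, it has no bearing on the assertions of \cite{GS} about subsets of the plane.
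\end{remark}

\section{Finite Maps from Plane Curves}\label{s:curves}

It remains to prove Proposition~\ref{curves}. No analytic functions are involved here. The following example illustrates the statement.

\begin{example}
Let $P=V+\rho V^2-U$ with $0\ne\rho\in\maxim$, and invert $q=1+\rho V$. The resulting ring is $O[V,1/q]$, which is finite neither over $O[U]$ nor over $O[V]$. It is finite over $O[\tau]$ for $\tau=V^2/q$, since $V^2-\rho\tau V-\tau=0$ and $1/q=1-\rho V+\rho^2\tau$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{curves}]
For \eqref{c0}, split $P$ into linear factors. By Gauss's Lemma, $P$ is a unit of $O$ times $P_1e$, where $P_1=\prod_i(V-\alpha_i)$ with $\alpha_i\in O$, and $e=\prod_j(1-\beta_jV)$ with $\beta_j\in\maxim$. By Nakayama's Lemma, $e$ is a unit in the finite $O$-algebra $O[V]/(P_1)$. This algebra therefore equals $O[V,1/e]/(P)$. We turn to \eqref{c1}.

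\step1 We may enlarge $\mathfrak p$ to a maximal ideal. The residue field of $O$ is algebraically closed, so after a translation $\mathfrak p=(\maxim,U,V)$. Over this infinite field, there is a line through the origin on which the reduction of $P$ does not vanish identically. After a linear change of coordinates over $O$, we may thus assume that $P(0,V)$ is primitive. Let $e(V)$ be given by \eqref{c0} for $P(0,V)$.

The finiteness in \eqref{c0} is expressed by finitely many polynomial identities. Hence there is a finitely generated, and so Noetherian, subring $\Lambda\subset O$ containing the coefficients of $P$ and $e$ such that, for
\[
B=\Lambda[U,V,1/e]/(P),
\]
the ring $B/UB$ is finite over $\Lambda$. The element $U$ is not a zero-divisor in $B$. Indeed, if $Uh=Ph'$ in $\Lambda[U,V]$, then $U$ divides $h'$ because $P(0,V)\ne0$, and so $P$ divides $h$.

Embed $\Spec B$ in $\mathbb A^3_\Lambda$ by means of $U$, $V$ and $1/e$, and let $C$ be its scheme-theoretic closure in $\mathbb P^3_\Lambda$. The subscheme $\Delta=\Spec B/UB$ is finite over $\Lambda$, and hence closed in $C$. It is thus an effective Cartier divisor on $C$, with equation $U$ on $\Spec B$ and $1$ on $C\setminus\Delta$. Let $\mathcal J$ be the ideal sheaf of the closed set $C\setminus\Spec B$, which does not meet $\Delta$.

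\step2 For $N\ge1$, the cokernel of the inclusion $\mathcal J((N-1)\Delta)\subset\mathcal J(N\Delta)$ is the coherent sheaf on the affine scheme $\Delta$ given by $U^{-N}B/U^{1-N}B$. It has no higher cohomology, so we get an exact sequence
\begin{multline*}
H^0(C,\mathcal J(N\Delta))\longrightarrow U^{-N}B/U^{1-N}B\\
\longrightarrow H^1(C,\mathcal J((N-1)\Delta))\longrightarrow H^1(C,\mathcal J(N\Delta))\longrightarrow0 .
\end{multline*}
The modules $H^1(C,\mathcal J(N\Delta))$ are thus successive quotients of the Noetherian $\Lambda$-module $H^1(C,\mathcal J)$. For large $N$ the map between them is bijective, and then the first arrow is surjective. Lifting the class of $U^{-N}$, we find a global section $\sigma$ of $\mathcal J(N\Delta)$ whose restriction to $\Spec B$ is $h/U^N$, with $h\in1+UB$.

\step3 The sections $1$ and $\sigma$ of the line bundle $\loc_C(N\Delta)$ have no common zero, since the first vanishes only on $\Delta$ and the second nowhere on $\Delta$. They define a map $C\to\mathbb P^1_\Lambda$, which is proper. The preimage of the affine line with coordinate $\tau=1/\sigma$ is the locus where $\sigma$ does not vanish. As $\sigma$ vanishes outside $\Spec B$, this locus is $\Spec B[1/h]$. So the map
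\[
\tau=U^N/h\colon\ \Spec B[1/h]\longrightarrow\mathbb A^1_\Lambda
\]
is a proper map of affine schemes, and hence finite.

Write $h=1+Uh_1/e^k$ with $h_1\in\Lambda[U,V]$, and put $q=e\,(e^k+Uh_1)$. Then $B[1/h]=\Lambda[U,V,1/q]/(P)$. Moreover $q\equiv1$ modulo $(\maxim,U)$, so that $q\notin\mathfrak p$. Extending scalars from $\Lambda$ to $O$ completes the proof.
\end{proof}

\end{document}
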